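# Steepness and spectrum of a two-dimensional shallow water wave at the first breaking

Claude

*Autonomous unpublished manuscript*

The approach of a shallow water wave with a non-plane front to its first breaking is studied without restriction on the amplitude. The wavenumber spectrum is expressed through the maximum steepness, with a uniform error estimate. Its limiting form is $k^{-3}$, in place of the $k^{-8/3}$ law of plane waves, and its cutoff is an integral of the Airy function. The result is proved for an open class of long-crested solutions of the full two-dimensional equations, with weak bottom relief, rotation and friction allowed.

## 1. Introduction

A long wave steepens as it travels, and its energy passes to short scales. Zahibo et al. (2006) expressed the harmonics of a weak plane sine wave through the steepness of its front, and fitted their limiting amplitudes by $n^{-1.3}$ (see also Didenkulova et al., 2006). The exact exponent is $4/3$, so that the energy spectrum is $k^{-8/3}$. This was found for the Burgers equation (Fournier and Frisch, 1983; Sulem et al., 1983), extended to Riemann waves with arbitrary nonlinear speed (Pelinovsky et al., 2013), and obtained through the Airy function for a compressible gas (Chefranov and Chefranov, 2021). All these results concern plane waves, which break along the whole front at once.

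A real front breaks first at one point. The local shape of this singularity has been described by similarity solutions (Eggers et al., 2017), and its formation has been proved for several classes of data of finite smoothness (Alinhac, 1999; Christodoulou, 2007; Luk and Speck, 2018; Shkoller and Vicol, 2024; Chen and Xie, 2025). The spectrum of fully developed shocks is $k^{-2}$ in any dimension (Kadomtsev and Petviashvili, 1973; Kuznetsov and Krasnoselskikh, 2008). We have found no determination of the two-dimensional spectrum at the onset of breaking, or of its relation to the steepness.

Here this relation is derived, and the $k^{-8/3}$ law is shown to be destroyed by an arbitrarily weak modulation along the crest. Section 2 describes the first breaking and proves that long-crested waves of any amplitude break in the required way. Its method is of a known type, and it is included to make the result unconditional for these waves. Section 3 contains the new spectral formulas, of which (23) is the main one. The results and their limits are collected in the Conclusion.

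## 2. Evolution of the two-dimensional wave up to the first breaking

We use the shallow water equations

$$
\begin{aligned}
&u_t+uu_x+vu_y+g\eta_x=fv-ru,\\
&v_t+uv_x+vv_y+g\eta_y=-fu-rv,\\
&\eta_t+[(h+\eta)u]_x+[(h+\eta)v]_y=0,
\end{aligned}\tag{1}
$$

where $\eta$ is the surface displacement, $(u,v)$ is the velocity, $h(x,y)$ is the still depth, $f$ is the Coriolis parameter and $r$ is a friction coefficient.

Let $n_z$ be the vertical component of the upward unit normal to the free surface. We call the breaking at a time $T$ *regular* if two conditions hold near the breaking point:

- The free surface remains a $C^\infty$ surface in three-dimensional space and depends smoothly on $t$ up to $t=T$.
- At the breaking point and time, $n_z$ has a nondegenerate zero minimum along the surface, and $\partial n_z/\partial t<0$.

Put the origin at the breaking point, direct the $x$ axis along the normal there, and let $\zeta$ be the height above this point. Seen from the side, the surface is a smooth graph,

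$$
x=\Phi(\zeta,y,t),\qquad P=-\Phi_\zeta,\qquad |\nabla\eta|=\frac{\sqrt{1+\Phi_y^2}}{P},\qquad n_z=\frac{P}{\sqrt{1+\Phi_y^2+P^2}} .\tag{2}
$$

Set $\tau=T-t$ and $\omega=(\zeta^2+y^2+\tau)^{1/2}$. Then $\Phi_y=O(\omega)$, and Taylor's formula gives

$$
P=P_0\tau+\alpha w^2+\beta y^2+O(\omega^3),\qquad w=\zeta-\alpha_1y,
$$

with positive $P_0,\alpha,\beta$. In particular $P\ge\omega^2/C$ near the origin. By (2), the maximum steepness $s(t)=\max|\nabla\eta|$ satisfies $1/s=P_0\tau+O(\tau^{3/2})$. Hence

$$
P=\frac1s+\alpha w^2+\beta y^2+O(\omega^3).\tag{3}
$$

The constants $\alpha$ and $\beta$ describe how the steepness falls off across and along the front. We also need the area

$$
\Lambda=\frac{\pi}{\sqrt{\alpha\beta}} .\tag{4}
$$

Let us show that solutions of (1) do break regularly. In the rest of this section $x$ is the direction of propagation and $Y=\varepsilon y$, with $\varepsilon>0$. Take a constant depth $h_0$ and a real-analytic profile $\eta_0(x,Y)>-h_0$, periodic in $Y$ and of period $2\pi/K$ in $x$. Define

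$$
c_0=\sqrt{gh_0},\qquad \bar c=\sqrt{g(h_0+\eta_0)},\qquad V=3\bar c-2c_0,\qquad G=-V_x .
$$

We assume that $G$ attains its maximum $G_*$ at one point $(x_*,Y_*)$ per period, with a nondegenerate Hessian $G''$. Then $G_*>0$, and $s_0=|\partial_x\eta_0(x_*,Y_*)|$ is positive. The depth and the initial data are

$$
h=h_0+h_1,\qquad \eta=\eta_0+\eta_1,\qquad u=2(\bar c-c_0)+u_1,\qquad v=v_1.\tag{5}
$$

Here $h_1,\eta_1,u_1,v_1$ are real functions of $(x,Y)$ with the same periods, holomorphic in a fixed complex strip. Let $\mu$ be the sum of $\varepsilon$, $|f|$, $|r|$ and the suprema of the moduli of these four functions in the strip. Only $\mu$ is assumed small; the amplitude of $\eta_0$ is not.

With $c=\sqrt{g(h+\eta)}$ and $U=(W,Z,v)=(u+2c,\,u-2c,\,v)$, system (1) reads $U_t+\mathbf AU_x+\varepsilon\mathbf BU_Y=\mathbf F$, where

$$
\mathbf A=\mathrm{diag}(u+c,\,u-c,\,u),\qquad
\mathbf B=\begin{pmatrix}v&0&c\\0&v&-c\\c/2&-c/2&v\end{pmatrix},\qquad
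\mathbf F=\begin{pmatrix}gh_x+fv-ru\\gh_x+fv-ru\\g\varepsilon h_Y-fu-rv\end{pmatrix}.
$$

Following Alinhac (1999) and Shkoller and Vicol (2024), we label the fast characteristic surfaces by $\xi$ and write $x=X(\xi,Y,t)$, with $X=\xi$ at $t=0$. Let $J=X_\xi$ and $q=\varepsilon X_Y$. The eigenvalues of $\mathbf A-q\mathbf B$ are $\lambda$, $\lambda-b_1$ and $\lambda-b_2$, where

$$
\lambda=u-qv+c\sqrt{1+q^2},\qquad b_1=2c\sqrt{1+q^2},\qquad b_2=c\sqrt{1+q^2}.
$$

The corresponding left eigenvectors $l_0,l_1,l_2$ can be chosen analytic in $q$ and equal to the coordinate rows at $q=0$. With $\mathbf R=\varepsilon\mathbf BU_Y-\mathbf F$, the equations in the variables $(\xi,Y,t)$ are

$$
X_t=\lambda,\qquad l_0(U_t+\mathbf R)=0,\qquad J\,l_j(U_t+\mathbf R)=b_j\,l_jU_\xi\quad(j=1,2).\tag{6}
$$

For $\varepsilon=0$ and $\mathbf F=0$ they are solved by the Riemann wave

$$
\bar U=(4\bar c-2c_0,\,-2c_0,\,0),\qquad \bar X=\xi+tV,\qquad \bar J=1-tG,\tag{7}
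$$

with $\bar c$, $V$ and $G$ evaluated at $(\xi,Y)$.

System (6) degenerates where $J=0$. To avoid this we bend the time slices (compare Abbrescia and Speck, 2022), putting

$$
t=\sigma\,[1+\delta\sin MK(\xi-x_*)],\qquad 0\le\sigma\le\sigma_1=(1+2\delta)/G_*,
$$

with an integer $M$ and $0<\delta<1/2$. With $\xi$-derivatives now taken at fixed $\sigma$, we have $J=X_\xi-t_\xi\lambda$, and (6) becomes

$$
X_\sigma=t_\sigma\lambda,\qquad l_0U_\sigma=-t_\sigma l_0\mathbf R,\qquad
l_jU_\sigma=t_\sigma\,\frac{b_jl_jU_\xi-J\,l_j\mathbf R}{J+b_jt_\xi}.\tag{8}
$$

The denominators can be made positive on the wave (7). Indeed, $\bar J\ge-4\delta$ everywhere. Where $\cos MK(\xi-x_*)\ge1/2$ and $\sigma\ge1/(2G_*)$, we have $b_jt_\xi\ge\delta MK\min\bar c/(4G_*)$, and we fix $M$ so that this exceeds $4\delta$. On the remaining set, $1-\sigma G$ has a positive lower bound for $\sigma\le1/G_*$. The denominators are therefore positive there too, once $\delta$ is fixed small enough.

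Let $p=(p_0,p_1,p_2,p_3)$ be the deviation of $(W,Z,v,X)$ from (7), and let $\nabla=(\partial_\xi,\partial_Y)$. Since $\bar Z$ and $\bar v$ are constant, the linear part of (8) is pure transport:

$$
(\partial_\sigma-e_j\partial_\xi)p_j=H_j\quad(j=0,1,2),\qquad
\partial_\sigma p_3=\tfrac14t_\sigma(3p_0+p_1)+H_3 .\tag{9}
$$

Here $e_0=0$, and $e_j=t_\sigma b_j/(J+b_jt_\xi)$ is evaluated on (7) for $j=1,2$. The function $H$ is smooth in $\sigma$ and holomorphic in $(\xi,Y,p,\nabla p)$, for $(\xi,Y)$ in a fixed strip and $(p,\nabla p)$ in a fixed ball. It satisfies

$$
|H|\le C(\mu+|p|^2+|\nabla p|^2).
$$

The initial values of $p$ are $O(\mu)$ in the strip.

We solve (9) by the weighted-norm form of the Cauchy–Kovalevskaya method (Walter, 1985). The $e_j$ are real for real arguments, so $|\mathrm{Im}\,e_j|\le(\Gamma-1)(|\mathrm{Im}\,\xi|+|\mathrm{Im}\,Y|)$ for some $\Gamma$. Fix a small $\Delta>0$ and consider the domain

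$$
d=\Delta e^{-\Gamma\sigma}-|\mathrm{Im}\,\xi|-|\mathrm{Im}\,Y|>0,\qquad 0\le\sigma\le\sigma_1 .
$$

Backward along a complex characteristic $d\xi/d\sigma=-e_j$, the quantity $d$ grows at a rate of at least $\Delta e^{-\Gamma\sigma_1}$. The characteristic thus stays in the domain, and along it

$$
\int_0^\sigma d^{-1/2}\,d\sigma'\le C,\qquad \int_0^\sigma d^{-3/2}\,d\sigma'\le C\,d(\sigma)^{-1/2}.\tag{10}
$$

It depends holomorphically on its end point, with bounded first and second derivatives.

Consider the Banach space of continuous periodic functions on this domain, holomorphic in $(\xi,Y)$, with the norm

$$
\|p\|=\sup\max\{|p|,\ |\nabla p|,\ d^{1/2}|\nabla^2p|\}.
$$

Let $\|p\|\le\varrho$, with $\varrho$ small, and substitute $p$ into $H$. The chain rule gives the first two of the following bounds, and Cauchy's inequality gives the third:

$$
|H|\le C(\mu+\varrho^2),\qquad |\nabla H|\le C(\mu+\varrho^2)d^{-1/2},\qquad |\nabla^2H|\le C(\mu+\varrho^2)d^{-3/2}.
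$$

Define $\mathcal Tp$ by integrating the first three equations of (9) along their characteristics, and then the fourth with the new $p_0$ and $p_1$. By (10),

$$
\|\mathcal Tp\|\le C_1(\mu+\varrho^2).
$$

The map $\mathcal T$ is holomorphic in $p$. Cauchy's inequality in the ball of radius $2\varrho$ therefore bounds its Lipschitz constant in the ball of radius $\varrho$ by $C_1(\mu+4\varrho^2)/\varrho$. For $\varrho=4C_1\mu$ and small $\mu$, it is a contraction of this ball into itself.

The fixed point solves (9) and is real for real arguments. Equations (9) express its $\sigma$-derivatives through its $(\xi,Y)$-derivatives. Thus on the real domain $p$ is $C^\infty$, and each of its derivatives is $O(\mu)$.

We now return to the time $t$. The solution of (6) exists for $t\le\sigma_1(1-\delta)$, which is beyond $1/G_*$, and $J=1-tG+O(\mu)$ together with its derivatives. By the implicit function theorem, $J$ first vanishes at a time $T=1/G_*+O(\mu)$, at one point per period. This point is within $O(\mu)$ of $(x_*,Y_*)$. There $J_t<0$, and the Hessian of $J$ in $(\xi,Y)$ is $-G''/G_*+O(\mu)$. Everywhere else, for $t\le T$, the change of variables is smoothly invertible and gives the unique classical solution of (1).

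The free surface $(X,y,\eta)$, parametrized by $(\xi,y)$, has the normal

$$
\mathbf n=(-\eta_\xi,\ q\eta_\xi-J\eta_y,\ J).
$$

At the breaking point both $|\eta_\xi|$ and $|\mathbf n|$ equal $s_0+O(\mu)$. So the surface is smooth there, and $n_z=J/|\mathbf n|$ has the required properties.

To find the constants, note from (2) and (3) that in orthonormal coordinates the Hessian of $n_z$ has vertical entry $2\alpha$ and determinant $4\alpha\beta$. At the breaking point the vector $\partial_\xi$ is vertical and of length $|\eta_\xi|$, and the area element is $|\mathbf n|\,d\xi\,dy$. We arrive at the following statement.

*For all sufficiently small $\mu$, the solution of (1), (5) is smooth up to a time $T=1/G_*+O(\mu)$. At this time it is smooth except at one point per period, where it breaks regularly. Up to factors $1+O(\mu)$,*

$$
\alpha=\frac{|G_{xx}(x_*,Y_*)|}{2G_*s_0^3},\qquad \Lambda=\frac{2\pi G_*s_0^2}{\varepsilon\sqrt{\det G''}} .\tag{11}
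$$

As an example, take the modulated sine wave $\eta_0=a(Y)\sin Kx$ with $0<a<h_0$. Let $a$ have one nondegenerate global maximum per period, and put $\ell^{-2}=-a_{yy}/a$ there. With $m=\sqrt{1-a^2/h_0^2}$ and $D=1+\eta_0/h_0$, we have

$$
G^2=\tfrac94K^2c_0^2\,(2-D-m^2/D).
$$

For each $Y$, the maximum of $G$ lies on the face slope at $D=m$ and equals $3Kc_0\sqrt{(1-m)/2}$. At this point $G_{xx}=-K^2G$. The maximum value increases with $a$, and at the largest $a$ the second $y$-derivative of its logarithm is $-(1+m)/(2m\ell^2)$. So the assumption on $G$ holds for every amplitude, however weak the modulation is. With $a$ and $m$ taken at the maximum, (11) becomes

$$
s_0=Ka\sqrt{\frac{2m}{1+m}},\qquad \alpha=\frac{K^2}{2s_0^3},\qquad \Lambda=2\pi K\ell a^2\Big(\frac{2m}{1+m}\Big)^{3/2}.\tag{12}
$$

## 3. The front steepness and two-dimensional Fourier spectrum

In this section we use only the regularity of the breaking, and we return to the axes of (2). Let $\chi(x,y)$ be a smooth window of compact support, equal to 1 near the breaking point. We assume that on its support $\eta$ is smooth up to $t=T$, apart from that point. Define

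$$
S=\iint\chi\eta\,e^{-i(k_xx+k_yy)}dx\,dy,\qquad E(k,t)=\frac{k}{4\pi^2}\int_0^{2\pi}|S|^2d\varphi,\tag{13}
$$

where $k_x=k\cos\varphi$ and $k_y=k\sin\varphi$. Then $\int_0^\infty E\,dk=\iint(\chi\eta)^2dx\,dy$.

Fix $0<\gamma<1/3$, and put

$$
\nu=\frac{1/3-\gamma}{12},\qquad R=k^{-1/3+\nu},\qquad z=\frac{k^{2/3}}{\alpha^{1/3}s}.
$$

All estimates are for large $k$. They are uniform in $\varphi$ and in $0\le\tau\le\tau_0$, for a small fixed $\tau_0$. A quantity is called negligible if it is $O(k^{-N})$ for every $N$.

We shall repeatedly use the following rule. Suppose that an amplitude of bounded support has $j$-th derivatives $O(R^{-j})$, and that on its support the phase $\Theta$ satisfies $\partial^j(1/\Theta')=O(L^{-1}R^{-j})$. Then $N$ integrations by parts bound the oscillatory integral by $C_N(LR)^{-N}$.

Let $\psi(\zeta,y)$ be a smooth cutoff equal to 1 near the origin, supported where (3) holds and $|\Phi_y|\le1/2$. The difference $\chi\eta-\psi\zeta$ is smooth in $(x,y)$ uniformly in $t$, so its transform is negligible. Up to a negligible term,

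$$
S=\iint\zeta\psi P\,e^{-i(k_x\Phi+k_yy)}d\zeta\,dy .
$$

If $|k_y|\ge|k_x|$, the $y$-derivative of the phase is at least $|k_y|/2$ in modulus, and $S$ is negligible. Since $\eta$ is real, it remains to treat the sector $k_x>|k_y|$. There we use $P=-\Phi_\zeta$ and integrate by parts in $\zeta$:

$$
S=\frac{i}{k_x}\iint\partial_\zeta(\zeta\psi)\,e^{-i(k_x\Phi+k_yy)}d\zeta\,dy .\tag{14}
$$

We have $P\ge\omega^2/C$ and $\partial_\zeta^jP=O(\omega^{2-j})$, so $\partial_\zeta^j(1/P)=O(\omega^{-2-j})$. Thus in the region $\omega\ge R/C$ the rule applies in $\zeta$ with $L=kR^2$ and $LR=k^{3\nu}$.

If $\tau\ge R^2$, it follows that $S$ is negligible. In this case $z\ge k^{2\nu}/C$, so the Airy terms in all the final formulas are negligible as well, and these formulas hold.

Let now $\tau<R^2$. Take a smooth function $\theta$ with values in $[0,1]$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. By the same rule, the amplitude in (14) may be replaced by $\theta(w/R)\theta(y/R)$. We take $(w,y)$ as the variables of integration.

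On the box $|w|,|y|\le2R$ the $y$-derivative of $\Phi$ is $O(R)$. For $|k_y|\ge C_2kR$, with $C_2$ large, the rule applies in $y$ with $L=|k_y|$, and $S$ is negligible. The spectrum is therefore confined to the beam

$$
|k_y|\le C_2kR,\qquad\text{where}\quad k-k_x=O(kR^2).\tag{15}
$$

Put $\tilde\Phi=\Phi-\Phi(0,0,t)$, and let $x_0(y,t)$ be the value of $\tilde\Phi$ at $w=0$. On the box $\tilde\Phi=O(R^2)$, and integration of (3) gives

$$
\tilde\Phi=\Psi+O(R^4),\qquad \Psi=x_0(y,t)-w\Big(\frac1s+\beta y^2\Big)-\frac{\alpha w^3}{3}.\tag{16}
$$

We compare $k_xS$ with the integral

$$
I(k_y)=\iint\theta(w/R)\,\theta(y/R)\,e^{-i(k\Psi+k_yy)}dw\,dy .
$$

In the beam $k_x\tilde\Phi-k\Psi=O(kR^4)$, and $kR^4$ tends to zero. Hence

$$
k_x|S|=|I|+O(kR^6).\tag{17}
$$

A better estimate holds in the mean square. Let $\mathcal B(w,y)$ be supported in the box and independent of $k_y$. By Plancherel's theorem, the $L^2(dk_y)$ norm of $\iint\mathcal Be^{-ik_yy}dw\,dy$ is at most $CR^{3/2}\sup|\mathcal B|$. Apply this to each term of the series

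$$
e^{-ik_x\tilde\Phi}=\sum_{j\ge0}\frac{[i(k-k_x)]^j}{j!}\,\tilde\Phi^j e^{-ik\tilde\Phi}.
$$

By (15), the term with $j\ge1$ contributes at most $CR^{3/2}(CkR^4)^j/j!$. By (16), replacing $\tilde\Phi$ by $\Psi$ in the term $j=0$ costs $CR^{3/2}kR^4$. Therefore

$$
\big\|\,k_x|S|-|I|\,\big\|_{L^2(\text{beam})}\le CkR^{11/2}\le Ck^{-1/2-\gamma}.\tag{18}
$$

The integral $I$ can be evaluated. The cutoff in $w$ may be dropped with a negligible error, because for $|w|\ge R$ each integration by parts gains a factor $(k|w|^3)^{-1}$. The integral over $w$ is then the Airy integral, and

$$
I=\frac{2\pi}{(\alpha k)^{1/3}}\int\theta(y/R)\,\mathrm{Ai}\big(z+\alpha^{-1/3}\beta k^{2/3}y^2\big)\,e^{-i(kx_0+k_yy)}dy .\tag{19}
$$

The error in (19) is negligible both pointwise and in $L^2(dk_y)$. The part of $\int|I|^2dk_y$ outside the beam is also negligible, by the rule with $L=|k_y|$, since $\Psi_y=O(R)$. Finally, $\theta(y/R)$ differs from 1 only where the Airy factor is negligible. Plancherel's theorem now removes the shape $x_0$ of the front and gives, up to a negligible term,

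$$
\int_{\text{beam}}|I|^2dk_y=\frac{8\pi^3}{k\sqrt{\alpha\beta}}\,Q(z),\qquad Q(z)=\int_{-\infty}^{\infty}\mathrm{Ai}^2(z+p^2)\,dp .\tag{20}
$$

The last integral is known (Aspnes, 1966):

$$
Q(z)=\frac12\int_{2^{2/3}z}^{\infty}\mathrm{Ai}(p)\,dp .\tag{21}
$$

To verify this, note that $\mathcal Y=\mathrm{Ai}^2(x)$ satisfies $\mathcal Y'''=4x\mathcal Y'+2\mathcal Y$. One integration by parts in $p$ then gives $Q'''=4zQ'$, so the decaying function $Q'$ is a multiple of $\mathrm{Ai}(2^{2/3}z)$. The constant is fixed at large $z$, where both sides of (21) are asymptotic to $\exp(-4z^{3/2}/3)/(4\sqrt{2\pi}\,z^{3/4})$.

The two opposite beams contribute equally to (13), and in a beam $k\,d\varphi=(1+O(R^2))\,dk_y$. Since $Q$ is bounded for $z\ge0$, formulas (18) and (20) give

$$
E=\frac{1+O(R^2)}{2\pi^2k^2}\int_{\text{beam}}|k_xS|^2dk_y+O(k^{-4})=\frac{4\Lambda}{k^3}\big[Q(z)+O(k^{-\gamma})\big].\tag{22}
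$$

Together with (21), this proves the main result.

*For every regularly breaking wave, in particular for the solutions of Section 2, and for every $\gamma<1/3$,*

$$
\boxed{\;E(k,t)=\frac{2\Lambda}{3k^3}\left[\,3\int_{(k/k_s)^{2/3}}^{\infty}\mathrm{Ai}(p)\,dp+O(k^{-\gamma})\right],\qquad k_s=\frac{\sqrt\alpha}{2}\,s^{3/2}.\;}\tag{23}
$$

*The error is uniform in time, up to and including the moment of breaking.*

Time enters the leading term only through the steepness $s$. This term does not depend on the window or on the curvature of the front. Since $\int_0^\infty\mathrm{Ai}(p)\,dp=1/3$, the limiting spectrum is

$$
E(k,T)=\frac{2\Lambda}{3k^3}\,\big[1+O(k^{-\gamma})\big].\tag{24}
$$

The exponent is the same as in the saturation spectrum of wind waves (Phillips, 1958), although the singularity that produces it is different. For the modulated sine wave, (12) gives, up to factors $1+O(\mu)$,

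$$
\frac{2\Lambda}{3}=\frac{4\pi}{3}K\ell a^2\Big(\frac{2m}{1+m}\Big)^{3/2},\qquad k_s=K\Big(\frac{s}{2s_0}\Big)^{3/2}.\tag{25}
$$

When the origin of the wave is unknown, the level of the spectrum can be found from the slopes alone. Let $\mathcal A(s_1)$ be the horizontal area within the window on which $|\nabla\eta|>s_1$ at $t=T$. We have $dx\,dy=P\,dw\,dy$, and the ellipse $\alpha w^2+\beta y^2<p$ has area $\Lambda p$. By (2) and (3), $\mathcal A(s_1)\sim\Lambda\int_0^{1/s_1}p\,dp=\Lambda/(2s_1^2)$. This gives a relation with no free parameter:

$$
\lim_{k\to\infty}k^3E(k,T)=\frac43\lim_{s_1\to\infty}s_1^2\,\mathcal A(s_1).\tag{26}
$$

The distribution of energy over directions also follows from (19). Suppose that the curvature of the front, $\kappa=\Phi_{yy}(0,0,T)$, is not zero. It equals $x_0''(0,T)$, since $P_\zeta=P_y=0$ at the breaking point.

Substitute $y=k^{-1/3}p$ and separate the terms $x_0'(0,t)y+\kappa y^2/2$ of $x_0$. The remainder of the phase is $k\,O(\tau y^2+|y|^3)$. Its $p$-derivatives are bounded by polynomials in $p$ uniformly, because $k^{1/3}\tau\le1$. Absorb it, with the cutoff and the Airy factor, into an amplitude $\mathcal B(p)$, which is then bounded in the Schwartz class. Uniformly in $p_0$,

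$$
\left|\int\mathcal B(p)\,e^{-ik^{1/3}\kappa(p-p_0)^2/2}dp\right|=\sqrt{\frac{2\pi}{k^{1/3}|\kappa|}}\;\big[\,|\mathcal B(p_0)|+O(k^{-1/3})\big].
$$

In our case $x_0'(0,t)=O(\tau)$, so $p_0=-k^{1/3}\varphi/\kappa+O(k^{1/3}R^2)$ in the beam. The error in (17) is $kR^6=k^{-5/6-\gamma/2}$. We obtain, for $|\varphi|\le\pi/2$,

$$
|S|=\frac{(2\pi)^{3/2}}{\alpha^{1/3}|\kappa|^{1/2}\,k^{11/6}}\left[\mathrm{Ai}\!\left(\frac{k^{2/3}}{\alpha^{1/3}}\Big(\frac1s+\frac{\beta\varphi^2}{\kappa^2}\Big)\right)+O(k^{-\gamma/2})\right].\tag{27}
$$

Outside the beam both $S$ and the Airy term are negligible. Thus at breaking a curved front has Fourier amplitudes of order $k^{-11/6}$, within an angle of order $k^{-1/3}$ about its normal.

Finally, let us compare with the plane theory. Repeat the steps leading to (17) and (19) at fixed $y$, without integrating over $y$. The error in the $w$-integral is now $O(kR^5)$, and the spectrum of one transect is

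$$
\left|\int\chi\eta\,e^{-ikx}dx\right|=\frac{2\pi}{\alpha^{1/3}k^{4/3}}\left[\mathrm{Ai}\!\left(\frac{k^{2/3}}{\alpha^{1/3}}\Big(\frac1s+\beta y^2\Big)\right)+O(k^{-\gamma})\right].\tag{28}
$$

Take $y=0$, $k=nK$ and $\alpha$ from (12), and multiply by $K/\pi$ to pass to harmonic amplitudes. The leading term is

$$
\frac{2s_0}{Kn}\Big(\frac2n\Big)^{1/3}\mathrm{Ai}\Big(2^{1/3}n^{2/3}\frac{s_0}{s}\Big).
$$

For a weak wave $s_0=Ka$, and this is the form, at large $n$ and $s$, of the Bessel formula of Zahibo et al. (2006).

Formula (28) also explains the change of exponent. At wavenumber $k$, the plane law holds only on a piece of the front of length of order $k^{-1/3}$, and this factor turns $k^{-8/3}$ into $k^{-3}$.

## 4. Conclusion

The relation between steepness and spectrum has been extended from plane Riemann waves to two-dimensional waves of finite amplitude. Near a regular first breaking, the energy spectrum is given by the universal formula (23). Its cutoff wavenumber grows as $s^{3/2}$, and its limiting form is $k^{-3}$. The level of the limiting spectrum is fixed by the area covered by steep slopes. For a curved front, the angular distribution is given by an Airy function.

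Regular breaking has been proved for an open class of analytic long-crested waves. It includes the modulated sine wave of any amplitude $a<h_0$, for which the constants are explicit. For other waves, regular breaking is a hypothesis of (23). The results concern the wavenumber spectrum of the nondispersive equations up to the first breaking. The error terms are absolute, so they do not resolve the far exponential tail, and they are not uniform as the front becomes exactly plane.
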